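\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\mF}{\mathbb F}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tm}[1]{\item[{\rm (#1)}]}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Schur rings over dihedral $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All Schur rings over dihedral $2$-groups are described. Each of them has the structure constants of a schurian one. It is itself schurian unless one of its sections comes from a negacyclic conference matrix of order $p+1$, with $p$ a Mersenne prime, that is not equivalent to the Paley matrix. This determines the Schur groups of prime power order up to the existence of such matrices. We prove that there are none for $p\le127$; hence every dihedral $2$-group of order at most $2^{14}$ is Schur.
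\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $\Gamma\le\sym(G)$ contain the right translations of~$G$. Schur observed that the orbits of the stabilizer of the identity in $\Gamma$ span a subring of the group ring. The subrings that are spanned in a similar way by a partition of $G$ are the {\it Schur rings}, or {\it S-rings} (see Section~\ref{s:pre}), and those that do come from some $\Gamma$ are called {\it schurian}. In 1974, P\"oschel~\cite{Po} asked for the {\it Schur groups}, over which there are no other S-rings, and found all Schur $p$-groups for $p\ge5$.\medskip

The abelian Schur groups are now known: the cyclic ones by~\cite{EKP1}, those of odd order by Ponomarenko and Ryabov~\cite{PR}, and the rest by Ryabov~\cite{R3}, the last two results being based on the list in~\cite{EKP2}. Much less is known about nonabelian groups, see~\cite{PV,R2}. Even P\"oschel's original case of prime power order is unfinished. After \cite{PV,MP,R1}, exactly one family remains there: the dihedral $2$-groups of order greater than~$32$.\medskip

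The closest work is that of Muzychuk and Ponomarenko~\cite{MP}. They described the S-rings of rank at most $5$ over these groups and proved them schurian, apart from a hypothetical ring of rank~$5$ attached to a divisible difference set. They also found an S-ring of rank $6$ over the dihedral group of order $4(p+1)$, where $p$ is a Mersenne prime. It is built from a relative difference set or, equivalently, from a negacyclic conference matrix of order $p+1$, and we call it a {\it conference S-ring} (Section~\ref{s:conf}). Our main result is that in every rank these rings are the only possible obstacle to schurity.

\begin{theorem}\label{t:ring}
An S-ring over a dihedral $2$-group is nonschurian if and only if one of its sections is a conference S-ring whose matrix is not equivalent to the Paley matrix. Every S-ring over a dihedral $2$-group is algebraically isomorphic to a schurian S-ring over the same group.
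\end{theorem}

In particular, all S-rings of rank at most $5$ are schurian, so the obstacle left open in~\cite{MP} does not occur. For a Mersenne prime $p$, consider the statement
\begin{itemize}
\item[$(\mathrm P_p)$] every negacyclic conference matrix of order $p+1$ is equivalent to the Paley matrix.
\end{itemize}
Theorem~\ref{t:ring} and the papers quoted above give the following classification.

\begin{theorem}\label{t:group}
A group $G$ of prime power order greater than $32$ is Schur if and only if it is cyclic, or isomorphic to $C_2\times C_{2^k}$ or $C_3\times C_{3^k}$, or is a dihedral $2$-group and $(\mathrm P_p)$ holds for all Mersenne primes $p$ with $4(p+1)\le|G|$.
\end{theorem}

\begin{theorem}\label{t:small}
Statement $(\mathrm P_p)$ holds for $p=3,7,31,127$. Consequently, every dihedral $2$-group of order at most $2^{14}$ is Schur.
\end{theorem}

We have not been able to decide $(\mathrm P_p)$ for the Mersenne primes $p\ge8191$. No counterexample seems to be known \cite{BD,MP}. By Theorem~\ref{t:group}, this question cannot be avoided, and it is all that is left of P\"oschel's problem for groups of prime power order.\medskip

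The theorems are proved in Section~\ref{s:proof}. The first two come from Theorem~\ref{t:main}, which describes all S-rings over a dihedral $2$-group: such a ring is either isomorphic to an S-ring over an abelian group, or is glued from an S-ring over a proper quotient and a ring from an explicit list. To prove this, we take a minimal subgroup $H$ that is a union of basic sets and study the ideal annihilated by $\und H$ as an algebra over~$\mQ$. The case in which $H$ is the center occupies Section~\ref{s:center}, and the case $|H|\ge4$ occupies Section~\ref{s:large}. Both depend on a lemma on sums of roots of unity (Section~\ref{s:conf}), which is where the Mersenne primes enter. The primes $p\le127$ are treated in Section~\ref{s:small} with the help of published class numbers.\medskip

{\bf Notation.}

The identity of a group $G$ is $e$, and $G^\#=G\setminus\{e\}$.

For $X\subseteq G$, we write $\und X$ for the sum of the elements of $X$ in $\mQ G$.

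The linear extension of $g\mapsto g^{-1}$ to $\mQ G$ is $x\mapsto x^*$. An element $x$ is {\it symmetric} if $x^*=x$, and {\it skew} if $x^*=-x$.

Elements of $\mQ G$ are also viewed as functions on $G$, and $\tau(x)$ is the value of $x$ at~$e$.

The arithmetic mean of the Galois conjugates of an algebraic number $\alpha$ is $\tr\alpha$. Thus $\tr\omega=0$ for every root of unity $\omega\ne\pm1$ of $2$-power order.

We write $\zeta_n$ for a primitive $n$th root of unity and $C_n$ for a cyclic group of order~$n$.

\section{Preliminaries}\label{s:pre}

\subsection{Definitions}
It is convenient to use rational coefficients. An {\it S-ring} over $G$ is a subalgebra $\cA$ of $\mQ G$ spanned by the elements $\und X$, where $X$ runs over a partition of $G$ that has $\{e\}$ as a class and is preserved by inversion. The classes are the {\it basic sets}, their number is the {\it rank}, and their unions are the {\it $\cA$-sets}. An {\it $\cA$-subgroup} is a subgroup that is an $\cA$-set; it is {\it minimal} if it is minimal among the nontrivial ones. If $L\trianglelefteq U$ are $\cA$-subgroups, then the images of the basic sets contained in $U$ define an S-ring $\cA_{U/L}$ over $U/L$, called a {\it section} of~$\cA$. An {\it algebraic isomorphism} is an algebra isomorphism that takes basic sets to basic sets.

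The following standard facts are used without comment. The level sets of an element of $\cA$ are $\cA$-sets. So are the products of $\cA$-sets and the subgroups they generate. If $\{g\}$ and $X$ are basic sets, then so are $gX$ and $Xg$. Finally, if $H$ is an $\cA$-subgroup and $X,Y$ are basic sets, then
\begin{equation}\label{e:const}
|Y\cap Hx|\ \text{ is the same for all } x\in X,
\end{equation}
since this is the value of $\und H\,\und Y$ at $x$.

Color each pair $(g,h)\in G\times G$ by the basic set containing $hg^{-1}$. Two S-rings are {\it isomorphic} if the resulting colored graphs are isomorphic up to the names of the colors, and $\aut(\cA)$ is the group of color preserving permutations. The ring $\cA$ is schurian if and only if $\aut(\cA)_e$ is transitive on every basic set. Schurity passes to isomorphic rings and to sections. The orbits of a group $M\le\aut(G)$ define the {\it cyclotomic} S-ring $\cyc(M,G)$, which is schurian.

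\subsection{Wreath products}
Let $L\le U$ be $\cA$-subgroups with $L\trianglelefteq G$. We say that $\cA$ is the {\it $U/L$-wreath product} if $XL=X$ for all basic sets $X$ outside $U$; the product is {\it proper} if $L\ne1$ and $U\ne G$. Such a ring is determined by $\cA_U$ and $\cA_{G/L}$. Conversely, any two S-rings over $U$ and $G/L$ with a common section on $U/L$ arise in this way. The next lemma uses the generalized wreath product of permutation groups introduced in~\cite{EP}. We give a proof because our groups are not abelian.

\begin{lemma}\label{l:glue}
Let $\cA$ be the $U/L$-wreath product. If $\cA_U$ and $\cA_{G/L}$ are schurian and $|\aut(\cA_{U/L})_e|\le2$, then $\cA$ is schurian.
\end{lemma}
\begin{proof}
Put $\Gamma_1=\aut(\cA_U)$, $\Gamma_2=\aut(\cA_{G/L})$, and $\Delta=\aut(\cA_{U/L})$. Both $\Gamma_1$ and the setwise stabilizer of $U/L$ in $\Gamma_2$ induce transitive subgroups of $\Delta$ in which the stabilizer of $e$ has the same orbits as $\Delta_e$. As $|\Delta_e|\le2$, both induce all of~$\Delta$.

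Let $f_2\in\Gamma_2$; it permutes the right cosets of $U$. Suppose that it takes $Ug$ to $Ug'$. The permutation $Lx\mapsto (Lxg)^{f_2}g'^{-1}$ of $U/L$ lies in $\Delta$, so it is induced by some $f_1\in\Gamma_1$. Put $(xg)^f=x^{f_1}g'$ for $x\in U$. Doing this for every coset, we obtain a permutation $f$ of $G$ that induces $f_2$. It preserves the colors inside the cosets of $U$, and also all other colors, since those can be read off in $G/L$. So $f\in\aut(\cA)$. The elements $f_1$ are chosen independently for different cosets, and each may be followed by a right translation by an element of~$L$.

Let $x,y$ lie in a basic set $X$. If $X\subseteq U$, choose $f_1\in(\Gamma_1)_e$ taking $x$ to $y$, then choose $f_2$ that agrees with $f_1$ on $U/L$, and use $f_1$ on the coset $U$. Otherwise choose $f_2\in(\Gamma_2)_e$ taking $Lx$ to $Ly$, and correct $f$ by elements of $L$ on the two cosets $U$ and $Ux$. In both cases $e^f=e$ and $x^f=y$.
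\end{proof}

We need three known results. The first is due to Schur and Wielandt~\cite{W} (in this form, see \cite[Section~2]{MP}), the second to Leung and Man~\cite{LM}, and the third to Muzychuk and Ponomarenko \cite[Theorem~1.1]{MP}.

\begin{lemma}\label{l:known}
The following statements hold:
\begin{enumerate}
\tm{1} if $\cA$ is an S-ring over a dihedral $2$-group and $H$ is a minimal $\cA$-subgroup, then $H^\#$ is a basic set,
\tm{2} an S-ring over a cyclic $2$-group has rank $2$, or is cyclotomic, or is a proper $U/L$-wreath product for some $U$ and $L$,
\tm{3} the group $C_2\times C_{2^k}$ is Schur for all $k$.
\end{enumerate}
\end{lemma}

\subsection{Dihedral groups}
From now on $G=C\grp s$ is a dihedral group, where $C$ is cyclic of order $n=2^k\ge4$. The elements of $Cs$ are the {\it reflections}; we are free to replace $s$ by any of them. The center of $G$ is $Z=\{e,z\}$. Every element of $\mQ G$ is uniquely written as $a+bs$ with $a,b\in\mQ C$. Putting $\bar a=a^*$ for $a\in\mQ C$, we have
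$$
(a+bs)^*=\bar a+bs,\qquad (a+bs)(a'+b's)=(aa'+b\ov{b'})+(ab'+b\ov{a'})s.
$$
A subset $X$ of $G$ is {\it mixed} if it meets both $C$ and $Cs$, and {\it free} if $X\cap Xz=\varnothing$.

Let $\cA$ be an S-ring over $G$. A mixed basic set contains an involution and is therefore symmetric. The union $C_\cA$ of the basic sets contained in $C$ is an $\cA$-subgroup. Every element of $\cA\cap\mQ C$, and in particular every skew element of $\cA$, is supported on $C_\cA$. Note that an algebra closed under $*$ that has no nonzero skew elements consists of symmetric elements, and so is commutative. Hence
\begin{equation}\label{e:comm}
C_\cA=1\quad\Rightarrow\quad \cA\text{ is symmetric and commutative}.
\end{equation}
We call $\cA$ {\it reflective} if there is a reflection $s$ with $sXs=X$ for all basic sets~$X$.

\begin{lemma}\label{l:refl}
A reflective S-ring is isomorphic to an S-ring over $C_2\times C$. In particular, it is schurian.
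\end{lemma}
\begin{proof}
For $g,h\in C$, the element $(s^jh)(s^ig)^{-1}=s^{i+j}(hg^{-1})^{\pm1}$ lies in the same basic set as $s^{i+j}hg^{-1}$. So the bijection $s^ig\mapsto(s^i,g)$ carries the coloring to one that is invariant under the translations of $\grp s\times C$. Now apply Lemma~\ref{l:known}(3).
\end{proof}

Let $D\le C$ have order $m\ge2$, and let $U=D$ or $U=D\grp s$. We call the S-ring $\cyc(\grp\kappa,U)$ {\it elementary} if the automorphism $\kappa$ is one of the following:
\begin{enumerate}
\tm{K1} the identity,
\tm{K2} $m\ge8$, $\kappa$ acts on $D$ as $x\mapsto x^{-1}$ or $x\mapsto x^{m/2-1}$, and fixes $s$ if $s\in U$,
\tm{K3} $m\ge4$, $U=D\grp s$, $\kappa$ inverts $D$, and $s^\kappa=hs$ for a generator $h$ of $D$.
\end{enumerate}
For an elementary S-ring $\cA$ over $U$, we have
\begin{equation}\label{e:elem}
|\aut(\cA_{U/Z})_e|\le2.
\end{equation}
This is clear for (K1). For (K3), the color $\{s,hs\}$ forms a single cycle on $U/Z$. For (K2), the color of a generator of $D$ forms a single cycle on $D/Z$; if $s\in U$, then every automorphism commutes with left multiplication by $s$, and so is determined by its action on that cycle.

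\section{Conference S-rings}\label{s:conf}

Let $p$ be a Mersenne prime. A {\it conference matrix} of order $p+1$ is a matrix $W$ with zeros on the diagonal and $\pm1$ elsewhere such that $WW^{\mathsf T}=pI$. It is {\it negacyclic} if each row is the cyclic shift of the preceding one, with the sign of the entry that wraps around reversed. Two matrices are {\it equivalent} if one is obtained from the other by permuting and negating rows and columns. The {\it Paley matrix} is $(\eta(\det(v,v')))$, where $\eta$ is the Legendre symbol and $v,v'$ run over representatives of the one-dimensional subspaces of~$\mF_p^2$. It is equivalent to a negacyclic conference matrix \cite[Corollary~7.2]{DGS}.

Let $N=\grp c$ be cyclic of order $2(p+1)$, and let $\chi$ be a faithful character of $N$. A free set $T\subseteq N$ is a {\it conference set} if
$$
TZ=N\setminus Z\qquad\text{and}\qquad|\chi(\und T)|^2=p.
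$$
Let $W(T)$ be the matrix of multiplication by $\chi(\und T)$ in the basis $\chi(c^i)$, $0\le i\le p$, of $\mQ(\chi(c))$. Its $(i,j)$-entry is $1$, $-1$, or $0$ according as $c^{i-j}$ lies in $T$, $Tz$, or~$Z$. Transposition corresponds to complex conjugation, so $T\mapsto W(T)$ is a bijection onto the negacyclic conference matrices of order $p+1$.

As in \cite{MP}, consider the partition of the dihedral group $N\grp s$ into the sets
\begin{equation}\label{e:six}
\{e\},\quad\{z\},\quad N\setminus Z,\quad Zs,\quad Ts,\quad Tzs.
\end{equation}
Their span is the direct sum of two algebras: one is spanned by $\und Z$, $\und N$, $\und Zs$, $\und Ns$, and the other by $e-z$ and $x=\und T(e-z)s$, where $x^2=2p(e-z)$. So it is an S-ring whose structure constants depend only on~$p$. This is the {\it conference S-ring} $\cA(T)$.

\begin{lemma}\label{l:paley}
The S-ring $\cA(T)$ is schurian if and only if $W(T)$ is equivalent to the Paley matrix.
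\end{lemma}
\begin{proof}
For $g,h\in N$, the pair $(g,sh)$ has the color containing $gh^{-1}s$. Thus we may identify $N$ with the signed rows and $sN$ with the signed columns of $W=W(T)$, with $z$ changing the sign. The color between a row and a column is their common entry. The color between two rows or two columns tells only whether they are equal, opposite, or neither. In particular, equivalent matrices give isomorphic S-rings.

For the Paley matrix, the signed rows and the signed columns are two copies of the set of nonzero vectors in $\mF_p^2$ modulo square scalars, because $\eta(-1)=-1$. Let $A\in\GL(2,p)$ act as $A$ on the rows and as $A/\det A$ on the columns. This preserves the colors. The matrices fixing $(1,0)$ send the row $(x,y)$ to $(x+\beta y,\delta y)$ and the column $(x,y)$ to $((x+\beta y)/\delta,y)$, where $\beta\in\mF_p$ and $\delta\in\mF_p^\times$. They have three orbits on the rows and three on the columns. So $\cA(T)$ is schurian.

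Conversely, let $\cA(T)$ be schurian. Since $|Ts|=p$, there is $\gamma\in\aut(\cA(T))_e$ of order $p$. It fixes the columns $s$ and $zs$. It cannot fix all columns, as it would then fix all rows. Hence it is a $p$-cycle on $Ts$, the set of columns with entry $1$ in the row~$e$. The zero entries give a $\gamma$-invariant matching between $Ts$ and the set $R$ of rows with entry $1$ in the column $s$. On the rows $\{e\}\cup R$ and columns $\{s\}\cup Ts$, we therefore see a circulant matrix $Q$ with zero diagonal, bordered by ones. The first row $(q_j)$ of $Q$ has sum zero, and $QQ^{\mathsf T}=pI-J$, where $J$ is the all-one matrix. So $\alpha=\sum q_j\zeta_p^j$ satisfies $\alpha\bar\alpha=p$.

Only one prime ideal of $\mZ[\zeta_p]$ divides $p$. Hence $\alpha$ and the quadratic Gauss sum generate the same ideal, and by Kronecker's theorem they differ by a factor $\pm\zeta_p^i$. From $\sum q_j=0$ and $q_0=0$, we get $(q_j)=\pm(\eta(j))$. Thus $W$ is equivalent to the Paley matrix.
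\end{proof}

The next lemma is an instance of the descent method of Turyn~\cite{T} and Schmidt~\cite{S}. Here $i=\sqrt{-1}$.

\begin{lemma}\label{l:descent}
Let $T$ be a finite nonempty set of roots of unity of $2$-power order with $T\cap-T=\varnothing$, and let $f$ be its sum. If $|f|^2\in\mQ$, then $|f|^2=|T|$, and $T=gT_0$ for a root of unity $g$, where $T_0$ is $\{1\}$, or $\{1,i\}$, or a conference set in $\grp{\zeta_{2(p+1)}}$ for a Mersenne prime $p$. In particular, $|f|^2$ is $1$ or a prime.
\end{lemma}
\begin{proof}
We have $|f|^2=\tr(f\bar f)=|T|$. We may assume that $1\in T$. Let $\zeta=\zeta_m$ generate the group $\grp{T,-1}$. The case $m\le4$ is trivial, so let $m\ge8$, and let $\sigma$ be the automorphism $\zeta\mapsto\zeta^{1+m/2}=-\zeta$.

Suppose that $\sigma$ fixes the ideal $(f)$ of $\mZ[\zeta]$. By Kronecker's theorem, $\omega=f^\sigma/f$ is a power of $\zeta$, and $\omega\omega^\sigma=1$. If $\omega$ is an odd power of $\zeta$, then $\omega^2=-1$, contrary to $m\ge8$. So $\omega^\sigma=\omega$ and $\omega=\pm1$. But then $T$ consists only of even or only of odd powers of $\zeta$, which is false.

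Therefore $\sigma$ moves a prime ideal over some prime divisor $p$ of $|T|$. This $p$ is odd, and $1+m/2$ is not a power of $p$ modulo $m$. The only such residues are $\pm1$ and $m/2-1$. Since $p\le|T|\le m/2$, we get $|T|=p=m/2-1$. Thus $T$ meets all pairs $\{\pm g\}\subseteq\grp\zeta$ but one, and dividing by an element of this pair gives a conference set.
\end{proof}

\section{S-rings over dihedral $2$-groups: the center is an $\cA$-subgroup}\label{s:center}

In this section, $\{z\}$ is a basic set of $\cA$. Then each basic set $X$ is either free or satisfies $Xz=X$. Identify $C$ with the group of $n$th roots of unity in $E=\mQ(\zeta_n)$, so that $z=-1$. The algebra
$$
\mQ G/(e+z)=E\oplus Es
$$
is a quaternion algebra over the real subfield $K$ of $E$. Write $[X]$ for the image of $\und X$ in it. Representatives of the cosets of $Z$ form an orthonormal basis for the inner product $\tr(a\ov{a'}+b\ov{b'})$ of $a+bs$ and $a'+b's$. Coefficients and supports refer to this basis, and the {\it weight} of an element is the size of its support.

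Let $\cB$ be the image of $\cA$. Take one set from each pair $X,Xz$ of free basic sets. The elements $[X]$ form a basis of $\cB$ with pairwise disjoint supports. Such a basis is unique up to scalars, as it consists of the elements of minimal support. A free set $X$ with $[X]\in\cB$ is an $\cA$-set.

\begin{lemma}\label{l:mixed}
If some free basic set is mixed, then $\cA$ is reflective.
\end{lemma}
\begin{proof}
Let $x_0=a_0+b_0s$ be the image of such a set. Then $a_0\in K$, both $a_0$ and $b_0$ are nonzero, and $a_0\notin\cB$. A nonzero skew element $v\in\cB$ would lie in $E$ and give $2a_0=x_0+vx_0v^{-1}\in\cB$. So $\cB$ is symmetric and commutative, and it lies in the centralizer $K[x_0]=K\oplus Kb_0s$ of~$x_0$.

Suppose that $K[x_0]$ is a field. It is the compositum of $\cB$ and the Galois extension $K$ of $\mQ$, so $[\cB:\cB\cap K]=2$. The minimal polynomial of $x_0$ over $K$ then has its coefficients in $\cB$, and $2a_0\in\cB$, which is false. Hence $K[x_0]=K\oplus Kt$, where $t=\beta s$ and $\beta\bar\beta=1$. Identify $a+dt$ with $(a+d,a-d)\in K\times K$. A subalgebra of $K\times K$ is a product of two subfields or the graph of an automorphism of a subfield. As $a_0\notin\cB$, interchanging the coordinates does not preserve $\cB$. So one of the following holds:
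\begin{enumerate}
\tm{a} $\cB=F\times F'$ or $\cB=F'\times F$, where $F'\subsetneq F\subseteq K$,
\tm{b} $\cB=\{(\alpha,\sigma\alpha):\alpha\in F\}$, where $F\subseteq K$, $\sigma\in\gal(F/\mQ)$, and $\sigma^2\ne1$.
\end{enumerate}
In both cases, $F$ is the real subfield of $\mQ(\zeta_m)$ for some $m\ge8$. The involution of the cyclic group $\gal(F/\mQ)$ gives an orthogonal decomposition $F=F_0\oplus V$ into its fixed field and its $(-1)$-eigenspace. The numbers $\theta_\omega=\omega+\omega^{-1}$, where $\omega$ has order~$m$, form up to sign an orthogonal basis of $V$. Note that $a\in F$ for all $a+dt\in\cB$, and that $dt\in\cB$ implies $d\in F_0$.\medskip

{\bf Claim:} for a suitable choice of $s$, we have $t=s$, and there is a basic set
$$
X=\{\omega,\omega^{-1}\}\cup\{\omega_1,\omega_1^{-1}\}s
$$
with $\omega$ and $\omega_1$ of order $m$.\medskip

There is an invertible operator $J$ on $V$ such that $\theta+(J\theta)t\in\cB$ for all $\theta\in V$. In case~(a), take $J=\pm1$. In case (b), $\sigma$ has order $2l\ge4$ and its minimal polynomial on $V$ is the irreducible polynomial $x^l+1$; take $J=(1-\sigma)(1+\sigma)^{-1}$.

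Expand $y=\theta_\omega+(J\theta_\omega)t$ in the basis of $\cB$. Since $\cB$ is symmetric, exactly one of the basic sets involved meets $C$. So $y=[X_\omega]+dt$, where $X_\omega\cap C=\{\omega^{\pm1}\}$ and $dt\in\cB$ is orthogonal to $[X_\omega]$. As $d\in F_0$, the element $dt$ is also orthogonal to $y$. Thus $d=0$ and $y=[X_\omega]$.

The supports of the elements $[X_\omega]$ are equal or disjoint. Therefore $J$ maps our orthogonal basis of $V$ to an orthogonal system. The vectors of this system have equal length, because $J$ commutes with the Galois group. So $J$ is a similarity. In case (b) it is also skew-adjoint, since $\sigma$ is an isometry, and hence $J^2$ is a scalar. But $J$ and $\sigma|_V$ generate the same field of degree $l$. So $l=2$ and $J=-\sigma$.

Thus in both cases $J\theta_\omega=\theta_{\omega_1}$ for some $\omega_1$ of order $m$. Fix $\omega$ and write $X_\omega\setminus C=Ts$. Then $[T]=\beta\theta_{\omega_1}$ and $|T|=\tr(\theta_{\omega_1}^2)=2$. Comparing absolute values, we find that $T=\{g\omega_1,g\omega_1^{-1}\}$ for some $g\in C$. So $\beta=g$, and replacing $s$ by $gs$ proves the claim.\medskip

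We now return to the group algebra. By the claim, $C_\cA\le\grp{\omega^2}$. Let $v\in\cA$ be skew. The element $v\und X+\und Xv=2v(\omega+\omega^{-1})$ lies in $\cA\cap\mQ C$ and vanishes on $C_\cA$, so it is zero. Hence $v\omega^2=-v$, and $v$ is a multiple of the symmetric element $\sum_j(-1)^j\omega^{2j}$. Thus $v=0$, and $\cA$ is symmetric and commutative.

In case (a), $t\in\cB$. So $\{s\}$ is a basic set and $\cA$ is reflective. In case (b), $\sigma$ has order $4$, so it sends $\omega^2+\omega^{-2}$ to its negative. Therefore $\{\omega^2,\omega^{-2}\}s$ is an $\cA$-set. An element $a+bs\in\cA$ commutes with this set and with $X$, which means that
$$
(b-\bar b)(\omega^2+\omega^{-2})=(b-\bar b)(\omega_1+\omega_1^{-1})=0\quad\text{in }\mQ C.
$$
A character of $C$ annihilates $\omega^2+\omega^{-2}$ only if it has order $8$ on $\grp\omega$, and annihilates $\omega_1+\omega_1^{-1}$ only if it has order $4$ there. So $b=\bar b$. Since also $a=\bar a$, the ring $\cA$ is reflective.
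\end{proof}

\begin{lemma}\label{l:pure}
Suppose that no free basic set is mixed, and let $U$ be the group generated by the free basic sets. Then $\cA$ is the $U/Z$-wreath product, and for a suitable choice of $s$, the ring $\cA_U$ is an elementary or a conference S-ring.
\end{lemma}
\begin{proof}
The first assertion is obvious. By the hypothesis, $\cB=F\oplus(\cB\cap Es)$, where $F=\cB\cap E$ is a field. If $fs$ and $f's$ lie in $\cB$, then $f\bar f$ and $f'\bar f$ lie in $F$. Hence, for every free basic set $Ts$ with $T\subseteq C$,
\begin{equation}\label{e:line}
\cB\cap Es=F\,[T]\,s\qquad\text{and}\qquad|[T]|^2\in F.
\end{equation}

Let $D\ge Z$ be the smallest subgroup of $C$ with $F\subseteq\mQ(D)$, and let $m=|D|$. If $m\ge4$, then $\gal(\mQ(D)/F)$ does not contain $x\mapsto x^{1+m/2}$. So this group is generated by an automorphism $\kappa$ of $D$ as in (K1) or (K2). The sums of the free $\kappa$-orbits give a basis of $F$ with disjoint supports. Hence these orbits are exactly the free basic sets inside $C$, and they generate $D$. The only orbit that may fail to be free is $\{\pm i\}$. It follows that $\cA_D=\cyc(\grp\kappa,D)$. If no free basic set lies in $Cs$, then $U=D$ and we are done. Assume the opposite.

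Suppose that the elements of a nonempty set $R\subseteq C$ are distinct modulo $D$. Then $|[R]|^2-|R|$ is a sum of roots of unity outside $D$. By Lemma~\ref{l:descent}, we get
\begin{equation}\label{e:trans}
|[R]|^2\in\mQ(D)\quad\Rightarrow\quad |[R]|^2\in\mQ,\ \text{ and }\ |R|=1\text{ if }m\ge4.
\end{equation}
Indeed, for $m\ge4$ the set $\{1,i\}$ lies in one coset of $D$, and a conference set of size $p$ meets at most $(p+1)/2$ cosets.\medskip

{\bf Case 1:} some free basic set $Ts$ has at most one element in each coset of $D$. This is always so when $\kappa=1$: the sets $gTs$, $g\in D$, are then basic, and they are distinct because $Ts$ is free. By \eqref{e:line}, \eqref{e:trans}, and Lemma~\ref{l:descent}, we can choose $s$ so that either $T=\{1\}$, or $m=2$ and $T$ is $\{1,i\}$ or a conference set in a subgroup $N$ of~$C$.

If $T=\{1\}$, then $U=D\grp s$ and $\cA_U$ is of type (K1) or (K2). If $m=2$, then the only free basic sets are $\{e\}$, $\{z\}$, $Ts$, and $Tzs$. For $T=\{1,i\}$, this gives $U=\grp{i,s}$ and type (K3). Let $T$ be a conference set. Then $N=(Ts)(Ts)Z$ is an $\cA$-subgroup and $U=N\grp s$. The $\cA$-set $Zs=Ns\setminus TZs$ contains no free basic set, so it is basic. Modulo $Z$, the set $N\setminus Z=(Ts)(Zs)$ is the product of a basic set and a basic singleton, and hence is basic. As $N\setminus Z$ contains no free basic set, it is a basic set of $\cA$. Thus $\cA_U=\cA(T)$.\medskip

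{\bf Case 2:} there is no such set. Then $m\ge8$, $\kappa\ne1$, and $\dim F=m/4$. Multiplication by $F$ preserves the span of each coset of $D$. So by \eqref{e:line}, all free basic sets inside $Cs$ meet the same cosets of $D$. There are $m/2$ such sets, and by~\eqref{e:const} each of them has at least two, and hence exactly two, elements in each of these cosets. Let $Ts$ be one of the sets. Write
$$
[T]=\sum_jg_j(1+h_j),
$$
where the $g_j\in T$ are distinct modulo $D$ and $h_j\in D\setminus Z$. Each space $F(1+h_j)$ has a basis of elements of weight $2$ with disjoint supports, so it has no element of weight~$1$.

Put $h=h_1$. If $h$ is a square in $D$, then $h=x/x^\kappa$ for some $x\in D$. Then $x^{-1}(1+h)$ is a nonzero element of $F$, and $x\in F(1+h)$, which is impossible. So $h$ generates $D$, and $h^\kappa=\pm h^{-1}$. The element $(h+h^\kappa)[T]s$ of $\cB$ has the same coefficient at all points of $Ts$. Since
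$$
(h+h^\kappa)(1+h)=h+h^2\pm(h^{-1}+1),
$$
the sign is plus and this coefficient is $1$. Thus $\kappa$ is the inversion, and for every $j$ the coefficient of $(h+h^{-1})(1+h_j)$ at $1$ equals $1$. This forces $h_j=h^{\pm1}$. Therefore $[T]=(1+h)[R]$, where the elements of $R$ are distinct modulo $D$. By \eqref{e:line} and \eqref{e:trans}, $|R|=1$, and we may assume that $T=\{1,h\}$.

Now $U=D\grp s$. The space $F(1+h)$ is the fixed space of the map $\alpha\mapsto h\bar\alpha$ on $\mQ(D)$. So the basic sets in $Ds$ are the sets $\{x,hx^{-1}\}s$, and $\cA_U$ is of type~(K3).
\end{proof}

\section{S-rings over dihedral $2$-groups: large minimal $\cA$-subgroups}\label{s:large}

In this section, $H$ is a minimal $\cA$-subgroup of order at least $4$. Then $z\in H$, and $H^\#$ is a basic set by Lemma~\ref{l:known}(1). We put
$$
N=H\cap C,\qquad u=|N|,\qquad \eps=e-\und H/|H|,\qquad\cB=\cA\eps.
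$$
A character $\chi$ of $C$ induces the representation
$$
\rho_\chi(a+bs)=\begin{pmatrix}\chi(a)&\chi(b)\\ \ov{\chi(b)}&\ov{\chi(a)}\end{pmatrix}
$$
of $\mQ G$. For each proper subgroup $M$ of $N$, choose a character $\chi_M$ of $C$ with kernel~$M$, and write $\rho_M$ for the corresponding representation. Then $\rho_M(\eps)=I$, and every character of $C$ that is nontrivial on $N$ is Galois conjugate to exactly one~$\chi_M$.

The restriction of $x\in\cB$ to $H$ lies in $\cA_H\eps=\mQ\eps$. Denote it by $\nu(x)\eps$.

\begin{lemma}\label{l:B}
The following statements hold:
\begin{enumerate}
\tm{1} $\cB$ is a commutative semisimple algebra with identity $\eps$, all its elements are symmetric, and $\cB\cap\mQ C\subseteq\mQ\eps$,
\tm{2} $\tr\chi_M(a)=\nu(a+bs)$ for all $a+bs\in\cB$ and all $M<N$,
\tm{3} each $\rho_M$ is injective on $\cB$; so either $\cB$ is a field, or it has two primitive idempotents, and both have rank $1$ in every $\rho_M$.
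\end{enumerate}
\end{lemma}
\begin{proof}
If $H\not\le C$, then the basic set containing $z$ is mixed. So $C_\cA=1$, and \eqref{e:comm} applies. Let $H\le C$; then $\eps$ is central in $\mQ G$. If $V$ is an $\cA$-subgroup with $H<V\le C$, then $\cA_V$ is neither of rank $2$ nor cyclotomic. By Lemma~\ref{l:known}(2), it is a proper $U/L$-wreath product, and necessarily $L\ge H$. By induction on $|V|$, every basic set in $C_\cA\setminus H$ is a union of $H$-cosets. Hence $\cB\cap\mQ C=\mQ\eps$, and $\cB$ has no nonzero skew elements. In both cases, $\cB$ has no nonzero nilpotent elements, since $\tau(x^2)=\tau(xx^*)>0$ for $x\ne0$. This proves~(1).

Let $M'\le N$ contain $M$ with index $2$. The function $g\mapsto\tr\chi_M(g)$ is $1$ on $M$, $-1$ on $M'\setminus M$, and $0$ elsewhere. The restriction of $a$ to $N$ is $\nu(a+bs)(e-\und N/|H|)$, and (2) follows. If $\rho_M(x)=0$, then $\nu(x^2)=0$ by (2), so $\tau(x^2)=0$ and $x=0$. This proves~(3).
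\end{proof}

\begin{lemma}\label{l:dih}
If $H\not\le C$, then $\cA$ is reflective.
\end{lemma}
\begin{proof}
Here $C_\cA=1$ and $\cA$ is commutative. If a basic set $X$ lies in $Cs$, then $XX\subseteq C_\cA$; so $X$ is a singleton and we are done. If $\cB=\mQ\eps$, then $HX=XH=X$ for all basic sets $X$ outside $H$, and any reflection in $H$ will do. Assume that every basic set meets $C$ and $\cB\ne\mQ\eps$.

Let $\delta$ be the linear character of $G$ with kernel $C$. Since $\delta(\eps)=1$, it maps $\cB$ onto~$\mQ$. So $\cB$ has two primitive idempotents $\eps_1,\eps_2$, with $\delta(\eps_1)=1$ and $\delta(\eps_2)=0$. Put $y=\eps_1-\eps_2=a+bs$. The sum of the coefficients of $y$ is zero, because $y=y\eps$. By Lemma~\ref{l:B}, $\chi(a)=0$ for all $\chi$ nontrivial on $N$, and $\tau(y)=0$.

If $\chi$ is trivial on $N$, then the idempotent $\rho_\chi(\eps)$ has trace $1$. So the trace $2\chi(a)$ of $\rho_\chi(y)$ is $\pm1$, and for the trivial character it equals $0+\delta(y)=1$. The sum of all $\chi(a)$ is $n\tau(y)=0$; in particular, $C\ne N$. The faithful characters of $C/N$ make up half of all its characters, and they take one and the same value on $a$, being Galois conjugate. Therefore $\chi(a)=-1/2$ for these, and $\chi(a)=1/2$ for the other characters of $C/N$. This determines $a$:
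$$
a=(\und{N'}-\und N)/2u,\quad\text{where }N<N'\le C\text{ and }|N':N|=2.
$$
As every basic set meets $C$, all coefficients of $y$ are nonnegative. But $y\ne0$ and their sum is zero, a contradiction.
\end{proof}

\begin{lemma}\label{l:cyc}
Let $H=N\le C$. Put $U=N\grp s$ if $\{s\}$ is a basic set for some reflection $s$, and $U=N$ otherwise. Then $\cA$ is the $U/N$-wreath product.
\end{lemma}
\begin{proof}
Let $X$ be a basic set outside $N$ with $XN\ne X$, that is, $\und X\eps\ne0$. By Lemma~\ref{l:B}(1), $X\not\subseteq C$. We have to show that $X\subseteq U$. Below, $\chi_1$ and $\rho_1$ correspond to $M=1$. Note that Lemma~\ref{l:descent} applies to $\chi_1(\und T)$ for an arbitrary $T\subseteq C$, because $T$ can be replaced by the free set $T\setminus Tz$.\medskip

{\bf Case 1:} $X=Ts$ with $T\subseteq C$. By \eqref{e:const}, $T$ consists of $t$ elements from each of $w$ cosets of $N$, where $0<t<u$. By Lemma~\ref{l:B}(1), $(\und X\eps)^2=\mu\eps$ for some $\mu\in\mQ$. Applying $\tau$ and $\chi_M$, we get
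$$
\mu=\frac{wt(u-t)}{u-1}=|\chi_M(\und T)|^2\quad\text{for all }M<N.
$$
Suppose that $\mu\ne1$. Then $\mu$ is a prime by Lemma~\ref{l:descent}. Hence $t$ is odd, since otherwise $4$ divides $\mu$. Also $w\ge2$, since otherwise the choice $|N:M|=2$ shows that $\mu$ is a square. So the set $T\setminus Tz$ meets at least two cosets of $N$, and has an odd number of elements in each coset that it meets. This is impossible for a translate of $\{1,i\}$. It is also impossible for a translate of a conference set: if that meets two cosets of $N$, then it has exactly $u/2$ elements in one of them. This contradicts Lemma~\ref{l:descent}.

Thus $\mu=1$, whence $w=1$ and $t\in\{1,u-1\}$. So one of the $\cA$-sets $X$ and $XN\setminus X$ is a single reflection. For any basic singleton $\{s\}\subseteq Cs$, we have $\cB\cap\mQ Cs=(\cB\cap\mQ C)s=\mQ\eps s$. Therefore $X\subseteq Ns\subseteq U$.\medskip

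{\bf Case 2:} $X$ is mixed. We show that this case cannot occur.\medskip

{\bf Claim:} some simple component of $\cB$ contains a square root of $2$.\medskip

Let $x=\und X\eps=a+bs$. By \eqref{e:const}, $a\ne0$, so $\chi_M(a)\ne0$ for some $M<N$. This number is real, and it is irrational because $\tr\chi_M(a)=\nu(x)=0$. Hence $\rho_M(\mQ G)$ is a quaternion algebra over the real subfield $K$ of $\mQ(\chi_M)$. Every subfield of $K$ other than $\mQ$ contains $\sqrt2$. If the claim is false, then each component of $\cB$ is linearly disjoint from $K$, and $\rho_M$ embeds $\cB\otimes K$ in the quaternion algebra. As $\cB$ is commutative, $\dim\cB\le2$. Then $\rho_M(x)$ is a nonscalar matrix satisfying a quadratic equation over $\mQ$, so its trace $2\chi_M(a)$ is rational. This contradiction proves the claim.\medskip

Choose a primitive idempotent $\eps'$ of $\cB$ and $y\in\cB$ with $y^2=2\eps'$; from now on, $y=a+bs$. Let $r\in\{1,2\}$ be the common rank of the matrices $\rho_M(\eps')$, so that $\nu(\eps')=r/2$. Then $2\chi_M(a)=k_M\sqrt2$, where $k_M=\pm1$ if $r=1$, and $k_M\in\{0,\pm2\}$ if $r=2$. In particular, $\nu(y)=0$, that is, $y$ vanishes on $N$. Comparing the values of all characters of $C$, we obtain
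$$
a=\sum_{k_M\ne0}\frac{k_M}{4|M|}\,\und M\,(g_M+g_M^{-1}-g_M^3-g_M^{-3}),
$$
where $\chi_M(g_M)=e^{\pi i/4}$. The support of the summand for $M$ is the set of elements of order $8|M|$. As $y$ vanishes on $N$, only $|M|=u/4$ and $|M|=u/2$ can occur. The sum of $y$ over each coset of $N$ is zero. Hence on every coset of $N$ in $C$, one of the following holds:
\begin{enumerate}
\tm{Y0} $y$ vanishes,
\tm{Y1} $y$ takes each of the values $\pm r/u$ exactly $u/2$ times,
\tm{Y2} $y$ takes each of the values $\pm r/(2u)$ exactly $u/2$ times.
\end{enumerate}

The same is true for a coset $Ng$ outside $C$. Indeed, if the basic set of $g$ is mixed, then by \eqref{e:const}, $y$ takes the same multiset of values on $Ng$ as on some coset in~$C$. If this basic set is a union of $N$-cosets, then $y$ is constant on $Ng$, and so vanishes there. By Case~1, the only other possibility is $Ng=Ns$ with $\{s\}$ basic. Then $ys\in\cB$ is another square root of $2\eps'$. So it vanishes on $N$, and $y$ vanishes on~$Ns$.

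Let $w_j$ be the number of cosets of type (Y$j$), and let $Y_j$ be the $\cA$-set on which $y=r/(ju)$, $j=1,2$. The element $\und{Y_j}\,\und{Y_j}^*$ is constant on $N^\#$, and its sum over $N^\#$ is $w_j\frac u2(\frac u2-1)$. So $u-1$ divides $w_1$ and $w_2$. The equality $\tau(y^2)=2\tau(\eps')$ reads
$$
r(4w_1+w_2)=4(u-1).
$$
If $r=1$, then all $k_M$ are nonzero, so $w_1,w_2\ge u-1$, which is impossible. Thus $r=2$ and $w_1=0$. Hence $k_M=0$ for $|M|\le u/4$, and in particular $\chi_1(a)=0$. Moreover, $\und{Y_2}\,\eps=(u/2)y$. So $\rho_1(\und{Y_2})$ has zero diagonal, and its square is $(u^2/2)I$. Writing $Y_2\setminus C=Ts$, we get $|\chi_1(\und T)|^2=u^2/2$. This number is divisible by $8$, contrary to Lemma~\ref{l:descent}.
\end{proof}

\section{Conference sets for $p\le127$}\label{s:small}

Let $p$ be a Mersenne prime. In this section, $n=2(p+1)=8d$, $\zeta=\zeta_n$, and $F$ is the subfield of $\mQ(\zeta)$ fixed by $\zeta\mapsto\zeta^p$. It is an imaginary field of degree $2d$ whose Galois group is generated by $\gamma:\zeta\mapsto\zeta^5$. The automorphism $\gamma^d:\zeta\mapsto-\zeta$ acts on $F$ as complex conjugation. The prime $p$ splits completely in $F$, and its prime divisors remain prime in $\mQ(\zeta)$. Fix one of them, $\fp$, and put $\xi=\zeta_{2d}$.

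Let $f\in\mZ[\zeta]$ and $f\bar f=p$. Exactly one prime from each complex conjugate pair over $p$ divides $f$. So the ideal $(f)$ is determined by the number
$$
\Phi(f)=\sum_{0\le j<2d,\ \fp^{\gamma^j}\mid f}\xi^j=\pm1\pm\xi\pm\dots\pm\xi^{d-1}.
$$
Clearly, $\Phi(f^\gamma)=\xi\Phi(f)$ and $\tr|\Phi(f)|^2=d$. We write $\mathrm{GM}$ for the geometric mean over the $d$ embeddings of $\mQ(\xi)$.

\begin{lemma}\label{l:class}
Let $p=31$ or $127$. Then all numbers $\Phi(f)$ generate the same ideal of $\mZ[\xi]$, and $q=\mathrm{GM}(|\Phi(f)|^2/d)$ satisfies $q^2>2/3$.
\end{lemma}
\begin{proof}
The relative class numbers $h^-_m$ of $\mQ(\zeta_m)$ have the following prime factorizations \cite[Tables]{Wa}:
$$
h^-_{32}=1,\quad h^-_{64}=17,\quad h^-_{128}=17\cdot21121,\quad h^-_{256}=17\cdot21121\cdot29102880226241.
$$
The odd characters of $F$ are the odd characters of conductor $n$. The field $F$ contains two roots of unity, and its unit index is $1$ because it is cyclic~\cite{H}. So the class number formula \cite[Theorem~4.17]{Wa} gives $h^-(F)=h^-_n/h^-_{n/2}$. The real subfield of $F$ is that of $\mQ(\zeta_{n/2})$, and has class number $1$ by~\cite{L}. Thus the class group of $F$ has prime order $\ell$, where $\ell=17$ for $d=8$ and $\ell=29102880226241$ for $d=32$. Complex conjugation inverts this group. Hence it is a $\mZ[\xi]$-module with $\xi$ acting as~$\gamma$, and its annihilator is a prime ideal $\mathfrak l$ of norm~$\ell$.

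The ideal $\fp$ of $F$ is not principal. Indeed, let $\fp=(x)$, and write $x=x_0+x_1$ with $x_0\in\mZ[\zeta^2]$ and $x_1\in\zeta\mZ[\zeta^2]$. Then $\bar x=x_0-x_1$, and $x_0x_1\ne0$ because $\fp\ne\bar\fp$. In every embedding, $|x|^2=|x_0|^2+|x_1|^2\ge2|x_0x_1|$. Taking norms gives $p\ge2^d$, which is false.

The ideal of $F$ below $(f)$ has principal square, generated by the norm of $f$, and so is principal. Therefore $\Phi=\Phi(f)$ lies in $\mathfrak l$. Also $\Phi\equiv2/(1-\xi)\pmod2$, so $1-\xi$ divides $\Phi$ exactly $d-1$ times. Thus $(\Phi)=(1-\xi)^{d-1}\,\mathfrak l\,\mathfrak m$, where $\mathfrak m$ is prime to $2$, and hence has norm congruent to $1$ modulo $2d$. On the other hand, the norm of $\Phi$ is at most $d^{d/2}$ by the inequality of the means. So the norm of $\mathfrak m$ is at most $32/17$ for $d=8$, and at most $2^{49}/\ell<20$ for $d=32$. Hence $\mathfrak m=(1)$. Finally, $q^4=17/32>(2/3)^2$ for $d=8$, and $q^{16}=\ell/2^{49}>1/20>(2/3)^8$ for $d=32$.
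\end{proof}

\begin{lemma}\label{l:unique}
Statement $(\mathrm P_p)$ holds for $p=3,7,31,127$.
\end{lemma}
\begin{proof}
Let $f$ and $f'$ be the sums of two conference sets in $\grp\zeta$. It suffices to prove that $v=\Phi(f')/\Phi(f)$ is a power of $\xi$. Indeed, $f'$ and a Galois conjugate of $f$ then generate the same ideal, and so differ by a power of $\zeta$. Both Galois automorphisms and multiplication by $\zeta$ are given by signed permutation matrices in the basis $1,\zeta,\dots,\zeta^p$. Hence all negacyclic conference matrices of order $p+1$ are equivalent, and one of them is equivalent to the Paley matrix.

For $p=3$ and $7$, we have $d\le2$, and multiplication by $\xi$ is transitive on the $2^d$ possible values of $\Phi$. Let $p=31$ or $127$. By Lemma~\ref{l:class}, $v$ is a unit. Replacing $f'$ by a conjugate multiplies $v$ by a power of $\xi$. Do this so that $v\in\mZ[\omega]$ for a power $\omega$ of $\xi$ of the least possible order. If this order is at most $2$, then $v=\pm1$ and we are done. Otherwise $v=v_0+v_1$ with $v_0\in\mZ[\omega^2]$ and $v_1\in\omega\mZ[\omega^2]$, and $v_0v_1\ne0$ by minimality. Let $\sigma$ be an automorphism of $\mQ(\xi)$ with $\omega^\sigma=-\omega$, and put $x=|\Phi(f)|^2/d$ and $y=|\Phi(f')|^2/d$. In every embedding,
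$$
xy^\sigma+x^\sigma y=xx^\sigma(|v|^2+|v^\sigma|^2)\ge4xx^\sigma|v_0v_1|,\qquad
xy+x^\sigma y^\sigma\ge2\sqrt{xx^\sigma yy^\sigma}.
$$
The geometric means of the left-hand sides are thus at least $4q^2$ and $2q^2$. The geometric mean is superadditive, and $\tr x=\tr y=1$. Therefore
$$
6q^2\le\mathrm{GM}\bigl((x+x^\sigma)(y+y^\sigma)\bigr)\le\tr(x+x^\sigma)\,\tr(y+y^\sigma)=4,
$$
contrary to Lemma~\ref{l:class}.
\end{proof}

\section{The proof of Theorems~\ref{t:ring}, \ref{t:group}, and~\ref{t:small}}\label{s:proof}

We first combine Sections~\ref{s:center} and~\ref{s:large} into a description of all S-rings over $G$. The wreath product in it need not be proper.

\begin{theorem}\label{t:main}
Let $\cA$ be an S-ring over a dihedral $2$-group $G=C\grp s$ of order at least~$8$. Then either $\cA$ is reflective, or $\cA$ is the $U/L$-wreath product with $1\ne L\le C$, and for a suitable choice of $s$ one of the following statements holds:
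\begin{enumerate}
\tm{1} $\cA_L$ has rank $2$, and either $U=L$, or $U=L\grp s$ and $\{s\}$ is a basic set,
\tm{2} $L=Z$ and $\cA_U$ is elementary,
\tm{3} $U=L\grp s$ and $\cA_U$ is a conference S-ring.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a minimal $\cA$-subgroup $H$, inside $C_\cA$ if $C_\cA\ne1$. If $H$ is generated by a reflection, then $C_\cA=1$, and $\cA$ is reflective by~\eqref{e:comm}. If $|H|\ge4$, then by Lemmas~\ref{l:dih} and~\ref{l:cyc}, either $\cA$ is reflective or statement~(1) holds.

Let $H=Z$. By Lemmas~\ref{l:mixed} and~\ref{l:pure}, we may assume that $\cA$ is the $U/Z$-wreath product, where $U=N\grp s$ and $\cA_U$ has the basic sets~\eqref{e:six}. Then $N/Z$ is a minimal $\cA_{G/Z}$-subgroup of order $p+1\ge4$, and the image of $s$ is a basic singleton. By Lemma~\ref{l:cyc}, the basic sets of $\cA_{G/Z}$ outside $U/Z$ are unions of cosets of $N/Z$. The basic sets of $\cA$ outside $U$ are their full preimages. So statement~(3) holds with $L=N$.
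\end{proof}

In each of the three cases,
\begin{equation}\label{e:two}
|\aut(\cA_{U/L})_e|\le2,\ \text{ and the basic sets of }\cA_{U/L}\text{ have size at most }2.
\end{equation}
This follows from \eqref{e:elem} and the definition in case (2), and from $|U/L|\le2$ in the other two.

\begin{proof}[Proof of Theorem~\ref{t:ring}]
Sections of a schurian S-ring are schurian. So by Lemma~\ref{l:paley}, a ring with a section of the stated kind is not schurian. Suppose that $\cA$ has no such section. We prove that it is schurian by induction on $|G|$, the groups of order at most $4$ being Schur. By Lemma~\ref{l:refl}, we may assume that $\cA$ is a $U/L$-wreath product as in Theorem~\ref{t:main}. The ring $\cA_U$ is schurian: it has rank $2$ or is reflective in case~(1), it is cyclotomic in case~(2), and Lemma~\ref{l:paley} applies in case~(3). The ring $\cA_{G/L}$ is schurian by induction. Hence so is $\cA$, by \eqref{e:two} and Lemma~\ref{l:glue}.

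Now let $\cA$ be arbitrary. We show by induction that there is an algebraic isomorphism from $\cA$ onto a schurian S-ring over $G$ that fixes every basic set of size at most~$2$. Again we may assume that $\cA$ is a $U/L$-wreath product as above. Such an isomorphism $\varphi_2$ exists for $\cA_{G/L}$ by induction. For $\cA_U$, let $\varphi_1$ be the identity in cases (1) and (2). In case (3), let $\varphi_1$ replace $T$ in \eqref{e:six} by a conference set whose matrix is equivalent to the Paley matrix.

By \eqref{e:two}, both $\varphi_1$ and $\varphi_2$ induce the identity on $\cA_{U/L}$. So the $U/L$-wreath product $\cA'$ of their images exists, and it is schurian by Lemma~\ref{l:glue}. Let $e_L=\und L/|L|$. Then $\cA$ is the direct sum of the algebras $\cA_U(e-e_L)$ and $\cA e_L\cong\cA_{G/L}$, and likewise for $\cA'$. The map equal to $\varphi_1$ on the first summand and to $\varphi_2$ on the second is the required isomorphism.
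\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:group} and~\ref{t:small}]
Cyclic groups of prime power order are Schur~\cite{EKP1}. A noncyclic group of odd prime power order is Schur if and only if it is $C_3\times C_3\times C_3$ or $C_3\times C_{3^k}$ \cite{Po,R1}. A noncyclic and nondihedral $2$-group of order greater than $32$ is Schur if and only if it is $C_2\times C_{2^k}$ \cite[Theorems~1.1 and~1.2]{MP}.

Let $G$ be a dihedral $2$-group. If $(\mathrm P_p)$ holds whenever $4(p+1)\le|G|$, then $G$ is Schur by Theorem~\ref{t:ring}. If it fails for such a prime, then by Lemma~\ref{l:paley} a dihedral subgroup $U$ of order $4(p+1)$ carries a nonschurian S-ring. Adding the class $G\setminus U$ when $U\ne G$ gives a nonschurian S-ring over $G$. This proves Theorem~\ref{t:group}. Theorem~\ref{t:small} follows from Lemma~\ref{l:unique}, because the next Mersenne prime after $127$ is $8191$, and $4(8191+1)=2^{15}$.
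\end{proof}

\end{document}
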